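# Interference between many selective sweeps: the fixation probability and the limit to adaptation on a linear chromosome

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Barton's equation for the fixation probability of a beneficial allele on a linear chromosome, along which other alleles sweep at the points of a Poisson process. Its solution has been approximated for sparse sweeps, but not determined for dense ones. We represent the solution by an ancestral line that is killed at a rate given by the solution itself. We then prove that, on a long chromosome, an allele with advantage $\sigma$ has fixation probability $\exp(-(\kappa+o(1))v/\sigma)$ as the gain $v$ in mean fitness per unit of time and map length tends to infinity. The constant $\kappa\in(2,\infty)$ is a persistence exponent of the crossover process and does not depend on the effects of the individual sweeps. This settles the question of a limit to adaptation in the branching model of Weissman and Barton: the density of substitutions has no ceiling, and it grows like $\kappa^{-1}$ times the logarithm of the mutation supply.

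## 1 Introduction

Beneficial alleles at linked loci get in each other's way. How far this interference slows down adaptation is a classical question of population genetics, which goes back to Fisher (1930), Muller (1932), and Hill and Robertson (1966). Two kinds of answer are available. For a pair of competing sweeps, there are limit theorems (Cuthbertson et al. 2012; Bossert and Pfaffelhuber 2018). For many sweeps along a chromosome, there are approximations, many of which start from the equation of Barton (1995). This equation treats the sweeps as deterministic and the copies of a new allele as a branching process that moves between genetic backgrounds by recombination.

Barton (1994) used this approach for weakly favoured alleles and sweeps that act one at a time. Weissman and Barton (2012) closed the model by requiring that the sweeps be produced by the successful new alleles. Write $K$ for the number of substitutions per generation and Morgan, and $K_0$ for its value without interference. Assuming that the effects of different sweeps add up, they obtained $K\approx K_0/(1+2K_0)$, that is, a ceiling of $1/2$. Their simulations support this formula for moderate $K_0$, but show a slow further increase beyond. The behaviour of the equation for large $K$, where many overlapping sweeps act jointly, was left open.

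Strong interference has since been studied in finite populations by Neher et al. (2013) and Weissman and Hallatschek (2014). They cut the chromosome into effectively asexual blocks and argue heuristically that the rate of adaptation is roughly proportional to the map length and logarithmic in the population size. To our knowledge, neither the order of the fixation probability nor a sharp constant has been proved for a linear chromosome with dense sweeps.

This article solves the problem for Barton's equation, with all interactions between the sweeps retained. Let $P$ be the fixation probability relative to its value without interference. We show that, on a long chromosome,
$$-\log P\sim \kappa\,\frac v\sigma\quad (v\to\infty),\qquad\text{and hence}\qquad K\sim\frac{\log K_0}{\kappa}\quad (K_0\to\infty).$$
These are statements about the branching model; we do not derive that model from a finite population.

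Our argument runs backward in time. The product of the frequency of a background and its fixation probability evolves like the law of an ancestral line with killing. Such products are familiar as ancestral distributions (Hermisson et al. 2002), ancestral lines in a sweep background go back to Kaplan et al. (1989), and killed ancestral processes represent the deterministic mutation-selection equation in Baake et al. (2018). The mechanism by which the quadratic term cuts off rare backgrounds was identified, by matched asymptotics and without a linear map, by Neher et al. (2010). The new step is to measure the rarity of the ancestral background by a functional of the crossovers alone. The killing then becomes a hard constraint on this functional.

Section 2 introduces the model, and Section 3 the killed ancestral line. The constant $\kappa$ is constructed in Section 4. We determine the fixation probability in Section 5 and the rate of adaptation in Section 6.

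## 2 The branching model in a population of sweeps

The chromosome is the interval $[-\ell,\ell]$, of map length $R=2\ell$. The focal allele sits at $0$ and has advantage $\sigma>0$. Fix $0<s_-\le s_+<\infty$, a probability measure $\nu$ on $[s_-,s_+]$, and $K\ge0$. The sweeps form a Poisson process $\Pi=\{(x_j,\tau_j,s_j)\}$ on $[-\ell,\ell]\times\mathbb R\times[s_-,s_+]$ with intensity $K\,dx\,d\tau\,\nu(ds)$. At locus $x_j$, allele $1$ has advantage $s_j$ and frequency
$$p_j(t)=p\big(s_j(t-\tau_j)\big),\qquad p(y)=\frac{e^y}{1+e^y}.$$
The gain in mean fitness per unit of time and map length is
$$v=K\int s\,\nu(ds).$$

A *background* is a sequence $g=(g_j)$ of zeros and ones with $g_j=\mathbb 1\{\tau_j\le0\}$ for all but finitely many $j$. The sweeps are in linkage equilibrium, so the distribution $\pi_t$ of the backgrounds at time $t$ is the product of the Bernoulli laws with parameters $p_j(t)$. Almost surely, $\sum_je^{-s_j|\tau_j|}<\infty$. Therefore $\pi_t$ is a strictly positive probability measure on the countable set of backgrounds, and
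$$\partial_t\pi_t(g)=W_t(g)\pi_t(g),\qquad W_t(g)=\sum_js_j\big(g_j-p_j(t)\big).$$
We write $\pi_t(f)=\sum_g\pi_t(g)f(g)$.

Crossovers occur at rate $1$ per unit of length. A crossover at $x$ and time $t$ replaces the alleles beyond $x$, as seen from $0$, by those of a mate drawn from $\pi_t$. Let $A_t(g,h)$ be the resulting rate from $g$ to $h$, silent events included. Then $\sum_hA_t(g,h)=R$, and $\pi_t(g)A_t(g,h)$ is symmetric in $g$ and $h$. The equation of Barton (1995), in its continuous-time form, reads
$$-\partial_tu(t,g)=\big(\sigma+W_t(g)\big)u(t,g)+\sum_hA_t(g,h)\big(u(t,h)-u(t,g)\big)-u(t,g)^2.\tag{2.1}$$
Here $2u(t,g)$ stands for the probability that a single copy of the focal allele on background $g$ escapes loss. Without sweeps, $u\equiv\sigma$ gives the classical value $2\sigma$.

By a *solution* we mean a function $u\ge0$ that is locally absolutely continuous in $t$, satisfies (2.1) for almost every $t$, and has locally bounded mean $\bar u(t):=\pi_t(u(t,\cdot))$. In terms of $m_t(g):=\pi_t(g)u(t,g)$, equation (2.1) becomes
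$$-\partial_tm_t=(\sigma-R)m_t+m_tA_t-u(t,\cdot)\,m_t.\tag{2.2}$$

**Lemma 1.** *The following hold for almost every $\Pi$.*

*(i) For every $f\ge0$ with $\pi_T(f)<\infty$, there is a unique solution on $(-\infty,T]$ with terminal value $f$. Any two solutions $u,\tilde u$ on $[t,T]$ satisfy $\pi_t((u-\tilde u)_+)\le e^{\sigma(T-t)}\pi_T((u-\tilde u)_+)$.*

*(ii) Every solution on $[t,T]$ satisfies*
$$e^{\sigma T}\bar u(T)-e^{\sigma t}\bar u(t)=\int_t^Te^{\sigma r}\pi_r(u^2)\,dr.\tag{2.3}$$
*In particular, $\bar u(t)\le\sigma/(1-e^{-\sigma(T-t)})$, and $\bar u(t)\le\sigma$ if $\bar u(T)\le\sigma$.*

*(iii) As $\theta\to\infty$, the solutions with constant terminal value $\theta$ at time $T$ increase to a solution $u^T$ on $(-\infty,T)$. On $[t,T)$, it dominates every solution defined on $[t,T]$. As $T\to\infty$, $u^T$ decreases to the maximal solution $u$ on $\mathbb R$, and $\bar u\le\sigma$.*

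*Proof.* (i) Put $m^{(0)}=0$. For each $g$, let $m^{(k+1)}(g)$ solve the scalar Riccati equation obtained from (2.2) by replacing $m_tA_t$ with $m^{(k)}_tA_t$, with terminal value $\pi_T(g)f(g)$. By induction, $m^{(k)}_t$ increases with $k$ and has total mass at most $e^{\sigma(T-t)}\pi_T(f)$. The limit is a solution.

Given two solutions, $n=(m-\tilde m)_+$ satisfies $-\partial_tn\le(\sigma-R)n+nA_t$, because $um=m^2/\pi_t$ is increasing in $m$. Integrating, summing over $g$, and applying Gronwall's lemma gives the stated inequality, and thus uniqueness.

(ii) Summing the integrated form of (2.2) over $g$ shows that $-\bar u'=\sigma\bar u-\pi_t(u^2)$, which is (2.3). The bounds follow from $\pi_t(u^2)\ge\bar u^2$.

(iii) Monotonicity in $\theta$ follows from (i). So does the domination of a solution $w$, since $\pi_T((w-\theta)_+)\to0$. In particular, $u^T$ decreases with $T$. The bound in (ii) allows us to pass to both limits in the integrated form of (2.2), and it yields $\bar u\le\sigma$. ∎

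As usual for survival probabilities, the maximal solution is the relevant one. A new mutation arises on a random background, which leads to the following quantity.

**Definition 2.** The *relative fixation probability* is $P=E[\bar u(0)]/\sigma\in[0,1]$, where $u$ is the maximal solution and the expectation is over $\Pi$.

Since $\Pi$ is stationary in time, the law of $\bar u^T(t)$ depends on $T-t$ only.

## 3 The killed ancestral line

The fitness $W_t$ has disappeared from (2.2). What is left is the equation of a Markov chain that runs backward in time, with a growth rate $\sigma$ and a killing rate $u$.

**Definition 3.** Let $\mathcal C$ be a Poisson process of unit intensity on $\mathbb R^2$, independent of $\Pi$. Attach to each point $(x,r)\in\mathcal C$ an independent mate with law $\pi_r$. The *ancestral line* $(G_t)_{t\le T}$ starts from a background $G_T$ and moves backward in time. At each $(x,r)\in\mathcal C$, its alleles beyond $x$ are replaced by those of the mate.

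Points with $|x|>\ell$ have no effect; we keep them so that $\mathcal C$ does not depend on $\ell$. We write $E^\Pi_{T,h}$ for the expectation given $\Pi$ when $G_T=h$.

**Proposition 4.** *Every solution on $[t,T]$ satisfies*
$$m_t(g)=\sum_hm_T(h)\,E^\Pi_{T,h}\Big[\exp\Big(\int_t^T\big(\sigma-u(r,G_r)\big)dr\Big);\,G_t=g\Big].\tag{3.1}$$

*Proof.* Put $e_{t,r}(g)=\exp\int_t^r(\sigma-R-u(q,g))\,dq$. Variation of constants in (2.2) gives
$$m_t(g)=e_{t,T}(g)m_T(g)+\int_t^Te_{t,r}(g)\,(m_rA_r)(g)\,dr.$$
The right-hand side of (3.1) satisfies the same linear equation, as one sees by decomposing according to the earliest crossover in $(t,T)$ on the chromosome. Both have bounded total mass, so they agree by Gronwall's lemma. ∎

The killing rate $u=m/\pi$ is the density of the ancestral measure with respect to the population. The line is thus killed when its background is too rare in the population.

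We will also need a bound on $u$ that involves the near future only. For $t\le r$, let $M_{t,r}$ be the density, with respect to $\pi_t$, of the law of $G_t$ when $G_r$ has law $\pi_r$ and there is no killing.

**Lemma 5.** *Every solution on $[t,t+\Delta]$ satisfies*
$$u(t,g)\le\frac{e^{\sigma\Delta}}{\Delta^2}\int_0^\Delta M_{t,t+r}(g)\,dr.$$

*Proof.* Let $c(r)=(t+\Delta-r)/\Delta$ and $n_r=c(r)^2m_r$. Since $2cu/\Delta-c^2u^2\le\Delta^{-2}$, equation (2.2) gives
$$-\partial_rn_r\le(\sigma-R)n_r+n_rA_r+\Delta^{-2}\pi_r,\qquad n_{t+\Delta}=0.$$
Equality holds for $\tilde n_r=\Delta^{-2}\int_r^{t+\Delta}e^{\sigma(q-r)}\pi_rM_{r,q}\,dq$. The argument for Lemma 1(i), applied to $(n-\tilde n)_+$, shows that $m_t=n_t\le\tilde n_t$. ∎

## 4 The lag and its persistence exponent

For $x\ne0$, define the *lag*
$$D_t(x)=\inf\{r-t:\ (x',r)\in\mathcal C,\ r>t,\ x'\text{ strictly between }0\text{ and }x\},$$
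and put $D_t^T(x)=\min\{D_t(x),T-t\}$. The lag is non-increasing in $|x|$ on either side of $0$, and it can only decrease when points are added to $\mathcal C$.

If $t+D_t(x_j)<T$, then the allele of $G_t$ at locus $j$ comes from the mate at time $t+D_t(x_j)$. The mates are independent and have product laws. Given $\Pi$ and $\mathcal C$, these alleles are therefore independent, do not depend on $G_T$, and equal $1$ with probabilities $p_j(t+D_t(x_j))$.

For a bounded measurable $d:\mathbb R\to[0,\infty)$, let $\pi_t^d$ be the product law with parameters $p_j(t+d(x_j))$. We have just seen that
$$\text{if }G_T\sim\pi_T,\text{ then, given }\Pi\text{ and }\mathcal C,\qquad G_t\sim\pi_t^{D_t^T}.\tag{4.1}$$
The logarithm of the density of $\pi_t^d$ with respect to $\pi_t$ is
$$L_t^d(g)=\sum_jl\big(s_j(t-\tau_j),\,s_jd(x_j),\,g_j\big),\qquad l(y,z,b)=\int_0^z\big(b-p(y+w)\big)dw.$$
It is non-decreasing in each $g_j$. Its size is governed by the functional
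$$F(d)=\frac12\int_{\mathbb R}d(x)^2\,dx.$$

**Lemma 6.** *Let $d,d'$ be bounded, and let $g$ have law $\pi_t^{d'}$ given $\Pi$. All expectations below are over both $\Pi$ and $g$.*

*(i) If $d'=d$, then $L_t^d(g)$ has mean $vF(d\mathbb 1_{[-\ell,\ell]})$. For $k\ge2$, its $k$-th cumulant is at most $C_kv\int(d^k+d^{k+1})\,dx$ in absolute value, where $C_k$ depends on $k$ and $s_+$ only.*

*(ii) If $s_+d\le1/2$, then $E\big[e^{2L_t^d(g)}\big]\le\exp\big(2v\int(2dd'+d^2)\,dx\big)$.*

*Proof.* The variable $L_t^d(g)$ is a sum over the Poisson process $\Pi$, marked independently with the $g_j$. In the coordinate $y=s(t-\tau)$, the intensity is $Ks^{-1}dx\,dy\,\nu(ds)$. We use that $\int(p(y+\alpha)-p(y+\beta))\,dy=\alpha-\beta$ and $\int p(1-p)\,dy=1$.

(i) Let $z=sd(x)$, and let $b$ be Bernoulli with parameter $p(y+z)$. Then
$$E[l(y,z,b)]=\int_0^z\big(p(y+z)-p(y+w)\big)dw,\tag{4.2}$$
whose integral over $y$ is $z^2/2$. This gives the mean. For $0\le w\le z$, we have
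$$E|b-p(y+w)|\le2p(y+z)(1-p(y+z))+p(y+z)-p(y+w).$$
Hence $\int E|l|\,dy\le z(2+z)$. As $|l|\le z$, it follows that $\int E|l|^k\,dy\le z^k(2+z)$. The $k$-th cumulant is the integral of $E[l^k]$ against the intensity, so the bound follows.

(ii) Let $z'=sd'(x)$, and let $b$ now have parameter $p(y+z')$. Then $E[e^{2l(y,z,b)}]=e^\chi$ with
$$\chi=\int_0^{2z}\big(p(y+z'+w)-p(y+w/2)\big)dw.$$
We have $0\le\chi\le2z\le1$, so $e^\chi-1\le2\chi$. Moreover, $\int\chi\,dy=2zz'+z^2$. The exponential formula for Poisson processes gives the claim. ∎

For large $v$, the ancestral background at time $t$ thus lies in a set of population frequency about $\exp(-vF(D_t^T))$. From here to the end of the section, only the crossovers matter. The map $(x,r)\mapsto(x/c,cr)$ preserves the law of $\mathcal C$ and multiplies both the time scale and $F$ by $c$.

**Lemma 7.** *The integral $\int D_t^T(x)^2\,dx$ has the law of $(T-t)\Gamma_4$, where $\Gamma_k$ is Gamma distributed with shape $k$ and scale $1$.*

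*Proof.* By scaling, take $T-t=1$, and let $Y$ be the integral over $x>0$. The lag equals $1$ up to the leftmost point of $\mathcal C$ in $(0,\infty)\times(t,T)$. This point has an exponential position $\xi$ and an independent uniform height $U$. Beyond it, the picture repeats in a strip of height $U$. Hence $Y\overset d=\xi+UY$, with independent variables on the right. Iteration shows that this determines the law of $Y$. Since $U\Gamma_2$ is exponential, $Y\overset d=\Gamma_2$. The two sides of $0$ are independent. ∎

We use the Harris–FKG inequality: increasing events of a Poisson process are positively correlated (Last and Penrose 2018, Thm. 20.4). Let $\varphi(x)=|x|^{-1/12}$ for $|x|\le1$ and $\varphi(x)=|x|^{-2/3}$ for $|x|\ge1$. Then $\int\varphi^k\,dx<\infty$ for $2\le k\le11$.

**Lemma 8.** *For $b,T>0$, there is an increasing event $H_T(b)$ on which $D_t^T\le b\varphi$ for all $t\in[0,T]$. Its probability is at least $e^{-h(b)T}$, where $h(b)<\infty$ and $h(b)\to0$ as $b\to\infty$.*

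*Proof.* For $k\in\mathbb Z$, put $\lambda_k=b\varphi(2^{k+1})/2$. Let $H_T(b)$ be the event that, for all $k$ and all integers $i\ge0$ with $(i+1)\lambda_k\le T$, the rectangle $(0,2^k)\times(i\lambda_k,(i+1)\lambda_k)$ and its mirror image both contain a point of $\mathcal C$. On this event, $D_t^T(x)\le2\lambda_k\le b\varphi(x)$ for $2^k\le|x|\le2^{k+1}$. The Harris–FKG inequality gives the lower bound with
$$h(b)=\sum_{k\in\mathbb Z}\frac2{\lambda_k}\,\Big|\log\big(1-e^{-2^k\lambda_k}\big)\Big|.$$
The terms are $O(|k|2^{-|k|/12})$ as $k\to-\infty$, and they decay superexponentially as $k\to\infty$. Each term decreases to $0$ as $b\to\infty$. ∎

Now let
$$Z_T(a)=\Pr\big(F(D_t^T)\le a\text{ for almost every }t\in[0,T]\big).$$

**Proposition 9.** *There is a constant $\kappa\in(2,\infty)$ such that, for every $a>0$,*
$$\lim_{T\to\infty}-\frac1T\log Z_T(a)=\sup_{T>0}-\frac1T\log Z_T(a)=\frac\kappa a.\tag{4.3}$$

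*Proof.* We have $D_t^{T+S}\ge D_t^T$ for $t\le T$, and crossovers in disjoint time intervals are independent. Hence $Z_{T+S}\le Z_TZ_S$. By Fekete's lemma, the limit exists in $[0,\infty]$ and equals the supremum. Scaling gives $Z_{cT}(ca)=Z_T(a)$, so the limit has the form $\kappa/a$. Lemma 8, with $a=F(b\varphi)$, shows that $\kappa<\infty$.

Finally, $Z_T(1)\le\Pr(F(D_t^T)\le1)$ for almost every $t$. Take $T=4/3$ and let $t\downarrow0$. By Lemma 7,
$$Z_{4/3}(1)\le\Pr(\Gamma_4\le3/2)=1-\tfrac{67}{16}e^{-3/2}<0.066<e^{-8/3}.$$
Thus $\kappa>2$. ∎

## 5 The fixation probability

Suppose that $\bar u$ is of order $e^{-av}$. The killing is then negligible while $F<a$ and very fast when $F>a$. The ancestral line is therefore lost at rate $\kappa/a$, which must balance the growth rate $\sigma$ in (3.1). We now turn this into two bounds. The letter $C$ denotes constants that may depend on $\sigma$, $s_\pm$ and the auxiliary parameters of a proof, but never on $K$, $\nu$ or $\ell$.

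**Proposition 10.** *For every $a>\kappa/\sigma$, there is $c>0$ such that $P\ge ce^{-av}$ for all $K$, $\nu$ and $\ell$.*

*Proof.* Choose $a_0\in(\kappa/\sigma,a)$, and then $b$ such that $\delta:=\sigma-\kappa/a_0-h(b)>0$. Let $\mathcal A_T$ be the intersection of $H_T(b)$ with the event that defines $Z_T(a_0)$. Both events are increasing, so (4.3) and Lemma 8 give
$$\Pr(\mathcal A_T)\ge e^{-(\sigma-\delta)T}.$$

Let $w$ be the solution with terminal value $\sigma$ at time $T$, and start the ancestral line from $\pi_T$. Let $Q$ be the joint law of $\Pi$, $\mathcal C$ and the line, conditioned on $\mathcal A_T$. Under $Q$, the process $\Pi$ is still Poisson and independent of $\mathcal C$. Lemma 1(ii), Proposition 4 and Jensen's inequality yield
$$\sigma\ge\bar w(0)\ge\sigma e^{\delta T}\exp\Big(-E_Q\Big[\int_0^Tw(t,G_t)\,dt\ \Big|\ \Pi\Big]\Big).$$
Taking logarithms and then expectations, we obtain
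$$\frac1T\int_0^TE_Q[w(t,G_t)]\,dt\ge\delta.\tag{5.1}$$

It remains to compare $E_Q[w(t,G_t)]$ with $E[\bar w(t)]$. Let $V=\max\{v,v_0\}$, where $v_0\ge1$ is a large constant. No constant below depends on $T$ or $v_0$. For almost every $t$, the function $D=D_t^T$ satisfies $F(D)\le a_0$ and $D\le b\varphi$, $Q$-almost surely. Fix such a $t$ and put $L=L_t^D(G_t)$. By (4.1),
$$E_Q[w(t,G_t);\,L\le aV]\le e^{aV}E[\bar w(t)].\tag{5.2}$$

Given $\mathcal C$, Lemma 6(i) shows that $L$ has mean at most $a_0V$, and that its cumulants of orders $2$ to $10$ are bounded by $CV$. Its tenth central moment is therefore at most $CV^5$, and
$$Q(L>aV)\le CV^{-5}.\tag{5.3}$$

Next, put $\Delta=1/(12V^2)$, with $v_0$ so large that $s_+\Delta\le1/2$. Let $r\le\Delta$. By (4.1), $M_{t,t+r}(g)$ is the average of $\exp L_t^d(g)$ over a copy $d$ of $D_t^{t+r}$ that is independent of everything else. We apply Jensen's inequality, Lemma 6(ii), and the inequality $4v\,dD\le D^2+4v^2d^2$. Together with Lemma 7, this gives
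$$E_Q[M_{t,t+r}(G_t)^2]\le e^{2a_0}E\Big[\exp\Big(6V^2\int d(x)^2\,dx\Big)\Big]\le e^{2a_0}E[e^{\Gamma_4/2}]=16e^{2a_0}.$$
If $t\le T-\Delta$, we insert this into Lemma 5. Otherwise we use $w(t,\cdot)\le\sigma e^{\sigma\Delta}M_{t,T}$, which follows from (3.1). In both cases,
$$E_Q[w(t,G_t)^2]\le C\Delta^{-2}\le CV^4.$$
By (5.3) and the Cauchy–Schwarz inequality, $E_Q[w(t,G_t);L>aV]\le CV^{-1/2}$. Choose $v_0$ such that this is at most $\delta/2$. Then (5.1) and (5.2) give
$$\frac1T\int_0^TE[\bar w(t)]\,dt\ge\frac\delta2e^{-aV}.$$
By Lemma 1 and stationarity, $E[\bar w(t)]\le E[\min\{\sigma,\bar u^{T-t}(0)\}]$. The right-hand side tends to $\sigma P$ as $T-t\to\infty$. Letting $T\to\infty$, we conclude that $\sigma P\ge(\delta/2)e^{-av_0}e^{-av}$. ∎

For the converse, we must allow for an arbitrary distribution of the background from which the line starts. In particular, the line might avoid crossovers close to $0$ and keep its initial alleles there. The proof excludes this by means of a renewal period.

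**Proposition 11.** *For every $a\in(0,\kappa/\sigma)$, there are $C$ and $\ell_0$ such that $P\le Ce^{-av}$ for all $K$, $\nu$ and $\ell\ge\ell_0$.*

*Proof.* Since $P\le1$, we may assume that $v$ is large.

*Step 1: the parameters.* Choose $a_1\in(a,\kappa/\sigma)$, and then $T$ with $Z_T(a_1)<e^{-\sigma T}$. For $\delta\in(0,1)$, put $I=\{x:\delta\le|x|\le1/\delta\}$ and consider the event
$$\operatorname{Leb}\{t\in[0,T]:F(D_t^T\mathbb 1_I)>a_1\}\le2\delta.\tag{5.4}$$
As $\delta\downarrow0$, these events decrease to the one that defines $Z_T(a_1)$. Fix $\delta$ such that (5.4) has probability $\zeta<e^{-\sigma T}$, and put $\ell_0=1/\delta$.

There is a finite family $\mathcal D$ of step functions $d$, supported in $I$ and with $F(d)>a$, that has the following property. If $D:\mathbb R\to[0,T]$ is non-increasing in $|x|$ on either side and $F(D\mathbb 1_I)>a_1$, then $D\ge d$ for some $d\in\mathcal D$. To see this, divide $I$ into intervals of length at most $\eta$. On each of them, replace $D$ by its value at the outer end, rounded down to a multiple of $\eta$. This lowers $F(D\mathbb 1_I)$ by at most $\eta T^2+2\eta T/\delta$, which is less than $a_1-a$ for small $\eta$.

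Let $L_t^{d,\rho}$ be the part of the sum $L_t^d$ that comes from the sweeps with $|\tau_j-t|\le\rho$. The contribution of large $|y|$ to the integral of (4.2) is small, uniformly for $z\le s_+T$. We may thus choose $a_2>a$ and $\rho$ such that, for all $d\in\mathcal D$, the mean of $L_t^{d,\rho}$ in the setting of Lemma 6(i) is at least $a_2v$. Its variance is at most $Cv$, by the proof of that lemma. We also take $\rho$ so large that
$$\delta(s_-\rho/2-\log2)\ge as_+.\tag{5.5}$$
Finally, choose an integer $n$ such that $S:=nT+3\rho+4$ satisfies $e^{\sigma S}\zeta^n\le1/8$.

*Step 2: rare sets of backgrounds.* We call $[\rho,\rho+nT]$ the test period and $[\rho+nT,S]$ the renewal period. The latter has midpoint $t_*=nT+2\rho+2$. Let $J^\pm$ be the set of sweeps with $0<\pm x_j<\delta$ and $|\tau_j-t_*|\le1$. Call $\Pi$ *regular* if both sets have at least $\delta K$ elements. Their sizes are Poisson with mean $2\delta K$, so regularity fails with probability at most $C/v$.

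We define sets $B_t$ of backgrounds for $t\in[0,S]$.

- In the test period, $B_t=\{g:L_t^{d,\rho}(g)>av\text{ for some }d\in\mathcal D\}$.
- If $\Pi$ is regular and $t$ lies in the first unit of time of the renewal period, $B_t$ consists of the backgrounds that carry allele $1$ at half or more of the loci of $J^+$, or at half or more of those of $J^-$.
- If $\Pi$ is regular and $t$ lies in the last unit of time, $B_t$ is defined in the same way with allele $0$.
- In all other cases, $B_t$ is empty.

For every $\Pi$, we have
$$\pi_t(B_t)\le(|\mathcal D|+2)\,e^{-av}.\tag{5.6}$$
In the test period, this is Markov's inequality, since $\exp L_t^{d,\rho}$ has mean $1$ under $\pi_t$. In the other two cases, each allele in question has frequency at most $e^{-s_-\rho}$. A set of $N\ge\delta K$ loci therefore contributes at most $2^Ne^{-s_-\rho N/2}$, which is at most $e^{-av}$ by (5.5).

*Step 3: the ancestral line rarely avoids these sets.* Start the line at time $S$ from an arbitrary background. Say that it is *renewed* if the renewal period contains a crossover in $(0,\delta)$ and one in $(-\delta,0)$. Let $\mathcal E$ be the event that either $\Pi$ is not regular, or the line is renewed and spends time at most $\delta$ in $B_t$ during the test period.

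Suppose that $\Pi$ is regular and the line is not renewed. Then its alleles on $J^+$ or on $J^-$ are constant during the renewal period. It therefore lies in $B_t$ throughout the first or the last unit of time of that period. Consequently,
$$\int_0^S\mathbb 1_{B_t}(G_t)\,dt>\delta\quad\text{outside }\mathcal E.\tag{5.7}$$

If the line is renewed, then all its alleles in $I$ during the test period come from mates. Hence $q:=\Pr(\mathcal E\mid\Pi)$ does not depend on $G_S$. It is a function of the sweeps with $\tau_j\in[0,S]$ only. We claim that
$$E[q]\le\zeta^n+C/v.\tag{5.8}$$

Divide the test period into $n$ blocks of length $T$. Call a time $t$ *heavy* if $F(D_t^{T'}\mathbb 1_I)>a_1$, where $T'$ is the end of its block. By (5.4) and the independence of the blocks, the heavy times have total measure greater than $2\delta$, except on an event of probability at most $\zeta^n$.

Now fix $t$, and condition on a realisation of $\mathcal C$ for which the line is renewed and $t$ is heavy. Choose $d\in\mathcal D$ with $d\le D_t$. Given $\Pi$, the alleles of $G_t$ in $I$ stochastically dominate a sample from $\pi_t^d$. Since $L_t^{d,\rho}$ is non-decreasing, Chebyshev's inequality and Step 1 show that $G_t\notin B_t$ has conditional probability at most $C/v$.

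Integrate over $t$ and apply Markov's inequality. The probability that the line is renewed and lies outside $B_t$ on a set of heavy times of measure greater than $\delta$ is then at most $C/v$. This proves (5.8).

*Step 4: a recursion for $\bar u$.* Let $u$ be the maximal solution. Sum (3.1) on $[0,S]$ over $g$, and split the expectation according to $\mathcal E$. On $\mathcal E$, we discard the killing. Outside $\mathcal E$, we use (5.7), discard the killing on $[0,t]$, and apply (3.1) on $[t,S]$. This gives
$$\bar u(0)\le e^{\sigma S}q\,\bar u(S)+\frac1\delta\int_0^Se^{\sigma t}m_t(B_t)\,dt.$$
For every $\varepsilon>0$,
$$m_t(B_t)=\pi_t(u\mathbb 1_{B_t})\le\varepsilon\,\pi_t(u^2)+\frac{\pi_t(B_t)}{4\varepsilon}.$$
By (2.3), $\int_0^Se^{\sigma t}\pi_t(u^2)\,dt\le e^{\sigma S}\bar u(S)$. With $\varepsilon=\delta e^{-\sigma S}/4$ and (5.6), we arrive at
$$\bar u(0)\le X_0\,\bar u(S)+Ce^{-av},\qquad X_0=e^{\sigma S}q+\tfrac14.$$
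By (5.8) and the choice of $n$, we have $E[X_0]\le1/2$ for large $v$.

The same inequality holds on each interval $[kS,(k+1)S]$, with a factor $X_k$. These factors are independent and identically distributed, because they depend on disjoint parts of $\Pi$. Iterating $N$ times and using $\bar u\le\sigma$, we obtain
$$E[\bar u(0)]\le2Ce^{-av}+2^{-N}\sigma.$$
Letting $N\to\infty$ completes the proof. ∎

The two propositions combine to give our main result.

**Theorem 12.** *Let $\kappa$ be the constant of Proposition 9. For every $\varepsilon\in(0,\kappa)$, there are positive constants $c$, $C$ and $\ell_0$, depending only on $\varepsilon$, $\sigma$ and $s_\pm$, such that*
$$c\,e^{-(\kappa+\varepsilon)v/\sigma}\le P\le C\,e^{-(\kappa-\varepsilon)v/\sigma}$$
*for all $K\ge0$, all $\nu$, and all $\ell\ge\ell_0$. The lower bound holds for every $\ell$. In particular, $-\sigma v^{-1}\log P\to\kappa$ as $v$ and $\ell$ tend to infinity in any manner.*

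*Proof.* Apply Proposition 10 with $a=(\kappa+\varepsilon)/\sigma$ and Proposition 11 with $a=(\kappa-\varepsilon)/\sigma$. ∎

The sweeps enter the exponent only through $v$. The reason is visible in Lemma 6: when integrated over its timing, a sweep of effect $s$ at lag $d$ contributes $sd^2/2$ to the mean of $L_t^d$, which is linear in $s$. The same parameter $v$ governs the approximate threshold of Barton (1994), below which a weak allele is unlikely to fix. Theorem 12 shows that the fixation probability never vanishes, and it quantifies the loss when sweeps are dense.

## 6 The rate of adaptation

We return to the setting of Weissman and Barton (2012). All mutations have the same effect $\sigma$, so that $v/\sigma=K$, and we write $P=P_\ell(K)$. A population of size $N$ produces $NU$ beneficial mutations per generation, spread evenly over the chromosome. Each of them succeeds with probability $2\sigma P_\ell(K)$, where effects of the chromosome ends are ignored. In a steady state, the successful mutations must reproduce the density of sweeps:
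$$K=K_0\,P_\ell(K),\qquad K_0=\frac{2NU\sigma}R.\tag{6.1}$$
The additive approximation $P\approx1-2K$ turns (6.1) into $K\approx K_0/(1+2K_0)$. Theorem 12 gives the behaviour of (6.1) without this approximation.

**Corollary 13.** *Let $\eta\in(0,1)$. For all sufficiently large $K_0$ and $\ell$,*
$$K_0P_\ell(K)>K\quad\text{if }K\le\frac{1-\eta}\kappa\log K_0,\qquad K_0P_\ell(K)<K\quad\text{if }K\ge\frac{1+\eta}\kappa\log K_0.$$
*In particular, any solutions of (6.1) satisfy $K\sim\kappa^{-1}\log K_0$ as $K_0$ and $\ell$ tend to infinity.*

*Proof.* Apply Theorem 12 with $\varepsilon=\kappa\eta/2$. In the first range, $K_0P_\ell(K)\ge cK_0^{\alpha}$ with $\alpha=1-(1+\eta/2)(1-\eta)>0$. This exceeds $K$ for large $K_0$. In the second range, $K_0P_\ell(K)\le CK_0^{-\beta}$ with $\beta=(1-\eta/2)(1+\eta)-1>0$. This tends to $0$. ∎

The ceiling at $K=1/2$ is thus an artefact of the additive approximation, and no other finite ceiling takes its place. Adaptation is nevertheless limited by recombination. To leading order, the number of substitutions per generation is $\kappa^{-1}R\log K_0$, with $\kappa^{-1}<1/2$, and the mutation supply enters only through the logarithm.

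**Remark 14.** The corollary takes the assumptions of the branching model as given: the sweeps are Poisson, in linkage equilibrium, and in a steady state. We do not prove that a finite population attains such a state, or that the state is dynamically stable. In the regimes of Neher et al. (2013) and Weissman and Hallatschek (2014), tightly linked sweeps are not in linkage equilibrium, so their constants need not agree with ours. The constant $\kappa$ is characterised by (4.3), but we have not found a closed form for it.
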